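\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Minimal Cofinal Extensions]{Defining Arbitrary Sets in\\ Minimal Cofinal Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pa}{{\sf PA}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\into}{\longrightarrow}
\newcommand{\hd}[1]{\par\bigskip{\sc #1}:\ }
\newcommand{\pf}{\par\bigskip{\it Proof}.\ }
\DeclareMathOperator{\gcis}{GCIS}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{abstract}
Let $J$ be a multiplicatively closed cut of a countable model $\MM$ of Peano Arithmetic. Every subset of $J$ is defined, by one fixed formula, in some pair $(\NN,M)$, where $\NN$ is a minimal cofinal extension of $\MM$ and $J$ is their greatest common initial segment. We determine exactly which initial segments of $\MM$ have all their subsets definable in such pairs. Countability is essential: assuming $\diamondsuit$, some nonstandard model has no minimal cofinal extension at all.
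\end{abstract}

\maketitle

Throughout, $\MM,\NN,\KK$ are models of Peano Arithmetic (\pa) and $M,N,K$ are their domains. We write $\MM\prec\NN$ for a proper elementary extension, and call it {\em minimal} if no elementary submodel lies strictly between the two. A {\em cut} is a nonempty proper initial segment with no last element. It is {\em multiplicatively closed} if it is closed under $x\mapsto x^2$, and {\em exponentially closed} if it is closed under $x\mapsto 2^x$. For a cut $J$ of $\MM$, let $\cod(\MM/J)$ consist of the intersections with $J$ of the parametrically definable subsets of $\MM$.

For $\MM\prec\NN$, the {\em greatest common initial segment} $\gcis(\MM,\NN)$ consists of those elements of $M$ that have no element of $N\setminus M$ below them. We say that $\NN$ {\em fills} a cut $J$ of $\MM$ if some element of $N$ lies above $J$ and below $M\setminus J$. The language of \pa\ is $\LL$, and $\LL^*$ is the language of the pairs $(\NN,M)$.

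Kossak and Schmerl \cite[Theorem 7.1]{ks12} found $2^{\aleph_0}$ theories of pairs $(\NN,M)$ in which $\MM$, the exponentially closed cut $\gcis(\MM,\NN)$ and the lattice of intermediate models are all fixed. They asked whether the extensions could be minimal. Schmerl's answer is the following theorem.

\hd{Theorem A} (\cite[Theorem B]{div}) {\em For some $\LL^*$-formula $\varphi(x)$, the following holds. If $\MM$ is countable, $J$ is an exponentially closed cut of $\MM$ and $I\subseteq\omega$, then $\MM$ has a minimal extension $\NN$ that does not fill $J$, has $\gcis(\MM,\NN)=J$ and $\cod(\NN/J)=\cod(\MM/J)$, and is such that $\varphi(x)$ defines $I$ in $(\NN,M)$.}

\bigskip

Our main result allows every cut that can be a greatest common initial segment, and every subset of that cut.

\hd{Theorem B} {\em For some $\LL^*$-formula $\varphi(x)$, the following holds. If $\MM$ is countable, $J$ is a multiplicatively closed cut of $\MM$ and $I\subseteq J$, then $\MM$ has a minimal extension $\NN$ such that$:$
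\begin{itemize}
\item[(1)] $\gcis(\MM,\NN)=J$ and $\NN$ does not fill $J;$
\item[(2)] $\varphi(x)$ defines $I$ in $(\NN,M);$
\item[(3)] if $J$ is exponentially closed, then $\cod(\NN/J)=\cod(\MM/J)$.
\end{itemize}}

\bigskip

Thus minimal extensions give $2^{\aleph_0}$ theories of pairs for every possible greatest common initial segment. Also, each bounded subset of a countable nonstandard $\MM$ is defined by $\varphi(x)$ in some minimal cofinal extension, since it is included in a multiplicatively closed cut.

Neither closure hypothesis in Theorem~B can be weakened (see \S1.2). The next theorem settles how far the range of $I$ can be enlarged. Let $\exp_0(a)=a$ and $\exp_{n+1}(a)=2^{\exp_n(a)}$, and let
$$J_n=\{x\in M: x\leq\exp_n(a)\mbox{ for some }a\in J\}.$$
By a {\em $J$-extension} of $\MM$ we mean a minimal extension $\NN$ with $\gcis(\MM,\NN)=J$.

\hd{Theorem C} {\em Let $J$ be a multiplicatively closed cut of countable $\MM$, and let $D$ be an initial segment of $\MM$. The following are equivalent$:$
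\begin{itemize}
\item[(1)] $D\subseteq J_n$ for some $n<\omega$.
\item[(2)] There is an $\LL^*$-formula such that each $I\subseteq D$ is defined by it in $(\NN,M)$ for some $J$-extension $\NN$.
\item[(3)] Each $I\subseteq D$ is definable with parameters in $(\NN,M)$ for some $J$-extension $\NN$.
\end{itemize}}

\bigskip

When $J$ is exponentially closed, (1) just says that $D\subseteq J$.

There remains the countability of $\MM$. It cannot simply be deleted from Theorems~A and~B (Proposition~1.2), and the failure can be much worse. Blass proved that countable nonstandard models have minimal cofinal extensions (see \cite[Corollary 2.1.6]{book}). Whether all nonstandard models do is described in \cite[\S2.3]{survey} as a long-standing open question. We show that a positive answer cannot be proved in {\sf ZFC}.

\hd{Theorem D} {\em Assume $\diamondsuit$. Every countable nonstandard model has a cofinal elementary extension of cardinality $\aleph_1$ that has no minimal cofinal extension.}

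\bigskip

The closest earlier result is Shelah's {\sf ZFC} construction \cite{sh} of a model whose standard system carries no minimal ultrafilter. That result concerns only the extensions that fill the standard cut. We have not been able to remove $\diamondsuit$ from Theorem~D.

After the preliminaries of \S1, we construct in \S2 a definable family of finite sets that behaves like a random one. This family takes the place of the nested equivalence relations of \cite{div}. Theorems~B, C and~D are proved in \S3, \S4 and \S5, respectively.

\section{Preliminaries}

\subsection{Notation} Unless we say otherwise, ``definable'' allows parameters. A set is {\em $\MM$-finite} if it is bounded and definable in $\MM$. We identify such a set $X$ with its code, write $|X|$ for its size as computed in $\MM$, and write $X^\NN$ for the set with the same code in $\NN\succ\MM$. Outside \S2, ``finite'' and ``infinite'' have their external meanings. The set of positions of the $1$'s in the binary expansion of $x$ is $\Bin(x)$. We let $x^+=\max(x,0)$.

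If $\NN$ is a minimal extension of $\MM$ and $c\in N\setminus M$, then every element of $N$ is $f(c)$ for some $\MM$-definable $f:M\into M$. If $\NN$ is a $J$-extension, then $c$ can be taken below any given element of $M\setminus J$. In particular, $J$-extensions are cofinal.

\subsection{Some Context} A cut of a countable $\MM$ has the form $\gcis(\MM,\NN)$ iff it is multiplicatively closed (Paris and Mills \cite{pm}). If $J=\gcis(\MM,\NN)$ is a cut and $\cod(\NN/J)=\cod(\MM/J)$, then $J$ is exponentially closed \cite[Theorem 1.2]{div}. So both closure hypotheses of Theorem~B are necessary.

Our extensions are obtained in the usual way, as in \cite[\S1.2]{div}.

\hd{Lemma 1.1} {\em Let $J$ be a cut of $\MM$, and let $X_0\supseteq X_1\supseteq\cdots$ be infinite, $\MM$-finite sets such that$:$
\begin{itemize}
\item[(S1)] For each definable $f:M\into M$ there is $i$ such that either $f$ is constant on $X_i$, or $f$ is one-to-one on $X_i$ and $\min f[X_i]\notin J$.
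\item[(S2)] For each $w\in M\setminus J$ there is $i$ such that $|X_i|<w$.
\end{itemize}
Then $\MM$ has a $J$-extension $\NN$, not filling $J$, generated by some $c\in\bigcap_iX_i^\NN$. Moreover, $\cod(\NN/J)=\cod(\MM/J)$ provided that$:$
\begin{itemize}
\item[(S3)] For each definable $f:M\into M$ there are $i$ and $u\in M\setminus J$ such that $f(x)\bmod 2^u$ is constant on $X_i$.
\end{itemize}}

\pf Applied to characteristic functions, (S1) shows that the $X_i$ determine a complete nonprincipal type over $\MM$. Let $\NN$ be generated over $\MM$ by a realization $c$. By (S1), each $f(c)$ either is in $M$, or generates $\NN$ and is above an element of $M\setminus J$. So $\NN$ is minimal, does not fill $J$, and has $J\subseteq\gcis(\MM,\NN)$. The position of $c$ in $X_i^\NN$ is not in $M$, so (S2) gives the other inclusion. Finally, each member of $\cod(\NN/J)$ is $J\cap\Bin(b)$ for some $b\in N$, and (S3) lets us replace $b$ by $b\bmod2^u\in M$. \qed

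\bigskip

For a prescribed cut, an uncountable counterexample needs no extra set theory.

\hd{Proposition 1.2} {\em Every $\aleph_1$-saturated $\MM$ has an exponentially closed cut $J$ for which there is no $J$-extension.}

\pf Let $h$ be nonstandard. For $k<h$, let $w_k$ be the largest $w$ with $\exp_k(w)\leq\exp_h(h)$. Then $J=\{x:x\leq w_k$ for all $k<\omega\}$ is an exponentially closed cut containing $h$, and $w_k\in J$ iff $k$ is nonstandard.

Suppose that $\NN$ is a $J$-extension and $c\in N\setminus M$. For each $k<\omega$, $c$ is the value of an $\MM$-definable function at an element below $w_k$. Hence $c\in X_k^\NN$ for some $\MM$-finite $X_k$ with $|X_k|\leq w_k$. By saturation, these sets begin a sequence $\langle X_k:k<h\rangle$ coded in $\MM$, and we can assume that $|X_k|\leq w_k$ for all $k<h$. In $\NN$, take the largest $k<h$ with $c\in X_k$. This $k$ is nonstandard, and it is in $M$ because $h\in J$. But then $|X_k|\in J$, so $c\in M$, a contradiction. \qed

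\section{Some Finite Combinatorics}

This section takes place inside \pa. Probabilities are ratios of sizes of finite sets, so the arguments are just counting. Let $s_*$ be a standard number large enough for the estimates below.

For $s\geq s_*$, an {\bf $s$-label} is a pair $\lambda=\langle t,a\rangle$ with $1\leq t\leq s^{1/20}$ and $a<s^4$. There are at most $s^5$ of them. For $s<s_*$ there are no $s$-labels. A {\bf block system} assigns to each $s$ and each $s$-label $\lambda=\langle t,a\rangle$ a $t$-element set $B_{s,\lambda}\subseteq[0,s)$, called an {\bf $s$-block}. A set $B\subseteq[0,s)$ {\bf samples} $Y\subseteq[0,s)$ if
$$\frac{|B\cap Y|}{|B|}\geq\frac{|Y|}{2s}.$$

\hd{Lemma 2.1} {\em There is a block system, defined by an $\LL$-formula without parameters, for which \pa\ proves the following whenever $s\geq s_*$, $1\leq t\leq s^{1/20}$ and $Y\subseteq[0,s)$.
\begin{itemize}
\item[(B1)] If $2\leq r\leq s^{1/10}$ and $B_1,\ldots,B_r$ are $s$-blocks with distinct labels, then $\sum_i|B_i|-|\bigcup_iB_i|\leq30(r-1)$.
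\item[(B2)] If $|Y|\geq s/t$ and $R$ is a set of at most $s^2/(4t^3)$ two-element subsets of $[0,s)$, then some $s$-block of size $t$ samples $Y$ and includes no member of $R$.
\item[(B3)] If $|Y|\geq s/t$, $s'\leq s^{10}$, $s'\neq s$ and $\pi:Y\into[0,s')$ is one-to-one, then some $s$-block $B$ of size $t$ samples $Y$ and satisfies $|\pi[B\cap Y]\cap B'|<120$ for every $s'$-block $B'$.
\item[(B4)] If $v\geq1$, $|Y|\geq s/v$ and $(2v)^t\leq s$, then some $s$-block of size $t$ is included in $Y$.
\end{itemize}}

\pf Fix $S$. An {\em $S$-system} is a choice of the $s$-blocks for $s\leq S$ that satisfies all instances of (B1)--(B4) with $s,s'\leq S$. Choose these blocks independently, each uniformly among the sets of the required size. We show that the requirements for a given $s$ fail with probability at most $s^{-2}$. Since $\sum_{s\geq2}s^{-2}<1$, it follows that an $S$-system exists.

For (B1), let $\tau=s^{1/20}$ and fix $r$ labels. Draw the elements of their blocks one at a time. There are at most $r\tau$ draws. Whatever has happened before, a draw lands in an earlier block with probability at most $2r\tau/s$. The left side of (B1) counts such draws, and $30(r-1)\geq15r$. So (B1) fails for these labels with probability at most
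$$(2r^2\tau^2/s)^{15r}\leq(2s^{-7/10})^{15r}\leq s^{-7r}.$$
Summing over all $r$ and all choices of labels gives at most $\sum_{r\geq2}s^{-2r}\leq2s^{-4}$.

For the other requirements, condition on the $s'$-blocks for all $s'\neq s$. We claim that a random $t$-element $B\subseteq[0,s)$ meets any one instance of (B2), (B3) or (B4) with probability at least $1/s$.

The mean of $|B\cap Y|/t$ is $|Y|/s$, and its values are at most $1$. So if $|Y|\geq s/t$, then $B$ samples $Y$ with probability at least $|Y|/(2s)\geq1/(2t)$. In (B2), $B$ includes a member of $R$ with probability at most $|R|t^2/s^2\leq1/(4t)$. In (B3), there are at most $s^{50}$ blocks $B'$, each of size at most $s^{1/2}$. So $B$ has $120$ elements in some $\pi^{-1}[B']$ with probability at most
$$s^{50}\cdot s^{60}\cdot(t/s)^{120}\leq s^{-4}\leq1/(4t).$$
In both cases $B$ succeeds with probability at least $1/(4t)\geq1/s$. In (B4), we have $t\leq(2v)^{t-1}\leq s/(2v)$, so $B\subseteq Y$ with probability at least $((|Y|-t)/s)^t\geq(2v)^{-t}\geq1/s$. This proves the claim.

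An instance is therefore missed by all $s^4$ blocks of size $t$ with probability at most $(1-1/s)^{s^4}\leq2^{-s^3}$. An instance is determined by $(t,Y,R)$, $(t,s',\pi)$ or $(t,Y)$, so there are at most $2^{2s^2}$ of them. The total probability of failure at $s$ is at most $2s^{-4}+2^{2s^2-s^3}\leq s^{-2}$.

Call an $S$-system {\em extendible} if it extends to an $S'$-system for every $S'\geq S$. The empty $0$-system is extendible. As there are only finitely many $(S+1)$-systems, each extendible $S$-system extends to an extendible $(S+1)$-system. Always taking the one with least code defines the required block system. \qed

\bigskip

Fix this block system. A {\bf path} with {\bf origin} $s_0$ is a sequence $\nu=\langle s_0,\lambda_1,\ldots,\lambda_n\rangle$, where $n\geq0$ and each $\lambda_{i+1}$ is an $s_i$-label whose first coordinate is $s_{i+1}$. Its {\bf size} is $\|\nu\|=s_n$. The increasing enumeration of $B_{s_i,\lambda_{i+1}}$ maps $[0,s_{i+1})$ into $[0,s_i)$. Composing these maps gives a one-to-one function
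$$e_\nu:[0,\|\nu\|)\into[0,s_0),$$
whose range we call $V_\nu$. If $\mu$ properly extends $\nu$, then $V_\mu\subseteq V_\nu$ and $\|\mu\|<\|\nu\|$.

\hd{Lemma 2.2} {\em If $\mu$ and $\nu$ have the same origin and neither extends the other, then $|V_\mu\cap V_\nu|\leq30$.}

\pf Apply (B1), with $r=2$, at the first place where the paths differ. \qed

\bigskip

The next lemma says that, on a small set, many of the $V_\mu$ are almost disjoint in a much stronger sense. Let $\cA(s',s)$ be the set of paths with origin $s'$ and size at most $s^{10}$ that have no proper initial segment of size at most $s^{10}$.

\hd{Lemma 2.3} {\em If $s\geq1$, $Z\subseteq[0,s')$ and $|Z|\leq s$, then}
$$\sum_{\mu\in\cA(s',s)}(|Z\cap V_\mu|-30)^+\leq(|Z|-30)^+.$$

\pf We use induction on $s'$. If $s'\leq s^{10}$, then $\cA(s',s)=\{\langle s'\rangle\}$ and there is nothing to prove. So suppose that $s'>s^{10}$.

Let $B_1,\ldots,B_r$ be $s'$-blocks with distinct labels, each having more than $30$ elements in $Z$, where $1\leq r\leq s$. The left side of (B1) counts repeated occurrences of points in the $B_i$. Counting only the points of $Z$, we get $\sum_i|Z\cap B_i|-|Z|\leq30(r-1)$. (This is trivial if $r=1$.) Hence
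$$r\leq\sum_i(|Z\cap B_i|-30)\leq|Z|-30<s.$$
So there are fewer than $s$ such labels altogether, and the inequality can be applied to all of them at once. Thus
$$\sum_\lambda(|Z\cap B_{s',\lambda}|-30)^+\leq(|Z|-30)^+.$$
Now, for each $\lambda$, apply the inductive hypothesis to the preimage of $Z$ under the increasing enumeration of $B_{s',\lambda}$. \qed

\section{Proving Theorem B}

We will write the elements of $I$ into the sizes of the paths $\nu$ for which $V_\nu$ contains a certain generator. The formula $\varphi(x)$ has no parameter with which to name that generator. So we must also ensure that every other generator with a similar sequence of paths repeats enough of these sizes.

The {\bf excess} of $t$ is $\ex(t)=t-\lfloor\sqrt t\rfloor^2$. Given $\MM\prec\NN$, a {\bf point} is a pair $(s,b)$ with $s\in M$ and $b\in N\setminus M$. Its {\bf trail} is the set of paths $\mu\in M$ with origin $s$ such that $b\in V_\mu^\NN$. The point is {\bf persistent} if, for every $w\in M\setminus\gcis(\MM,\NN)$, its trail contains a path of size less than $w$. All of these notions are expressible in $\LL^*$ without parameters. Let $\varphi(x)$ say:
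\begin{quote}
$x\in M$, and the trail of every persistent point contains a path $\mu$ with $\ex(\|\mu\|)=x+1$.
\end{quote}

Now fix $\MM$, $J$ and $I$ as in Theorem~B, and let $I^+=\{0\}\cup\{m+1:m\in I\}$. We work in $\MM$ and call the elements of $M\setminus J$ {\bf large}. Since $J$ is multiplicatively closed, if $w$ is large then so are $\lfloor w^{1/n}\rfloor$ and $\lfloor w/j\rfloor$ for $0<n<\omega$ and $0<j\in J$. Also:
\begin{itemize}
\item[$(*)$] If $w$ is large and $m\in J$, there is a large $t<w$ with $\ex(t)=m$.
\end{itemize}
For this, take $t=\lfloor w^{1/4}\rfloor^2+m$. We will use $(*)$ whenever we choose a size $t$.

Fix a large $s_0$ of excess $0$. An $\MM$-finite $Y\subseteq[0,s)$ is {\bf dense} in $s$ if $|Y|\geq s/j$ for some $j\in J$. A {\bf condition} is a pair $(\nu,Y)$ such that:
\begin{itemize}
\item $\nu$ is a path with origin $s_0$;
\item the size of each initial segment of $\nu$, including $\nu$, is large and has its excess in $I^+$;
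\item $Y$ is dense in $\|\nu\|$.
\end{itemize}
The {\bf trace} of $(\nu,Y)$ is $e_\nu[Y]$; its size is large. A condition $(\nu',Y')$ {\bf extends} $(\nu,Y)$ if $\nu$ is an initial segment of $\nu'$ and $e_{\nu'}[Y']\subseteq e_\nu[Y]$.

Let $s=\|\nu\|$. One way to extend $(\nu,Y)$ is to replace $Y$ by a subset that is dense in $s$. Another is to {\bf descend} into an $s$-block $B=B_{s,\lambda}$ that samples $Y$ and whose size $t$ is large and has its excess in $I^+$. This means appending $\lambda$ to $\nu$ and replacing $Y$ by its preimage under the increasing enumeration of $B$. That preimage is dense in $t$, and the new trace is $e_\nu[B\cap Y]$. Note that the hypothesis $|Y|\geq s/t$ of (B2) and (B3) holds for every large $t$.

\hd{Lemma 3.1} {\em Let $(\nu,Y)$ be a condition and $f:M\into M$ be definable.
\begin{itemize}
\item[(1)] If $w$ is large and $m\in I^+$, there is an extension $(\nu',Y')$ with $\|\nu'\|<w$ and $\ex(\|\nu'\|)=m$.
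\item[(2)] There is an extension, with trace $X$, such that either $f$ is constant on $X$, or $f$ is one-to-one on $X$ and $\min f[X]$ is large.
\item[(3)] If $J$ is exponentially closed, there are a large $u$ and an extension on whose trace $f(x)\bmod2^u$ is constant.
\end{itemize}}

\pf Let $s=\|\nu\|$, and let $g$ be the restriction of $f\circ e_\nu$ to $Y$.

(1) Choose a large $t<w$ of excess $m$ with $t^{20}\leq s$. Descend into a block given by (B2) with $R=\varnothing$.

(2) Let $p$ be the greatest size of a fiber of $g$, and let $w=\lfloor s/p\rfloor$. If $w\in J$, then a fiber of size $p$ is dense, and we replace $Y$ by it.

Otherwise $u=\lfloor\sqrt w\rfloor$ is large. At most $up\leq s/u\leq|Y|/2$ elements $y\in Y$ have $g(y)<u$; discard them. Let $R$ be the set of two-element sets on which $g$ is constant, so that $|R|\leq sp\leq s^2/w$. Choose a large $t$ of excess $0$ with $t^{20}\leq w$. Then $t^{20}\leq s$ and $4t^3\leq w$, so (B2) applies. Descend into the block it gives.

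(3) By exponential closure, there is a large $t$ of excess $0$ with $2^{3t^2}\leq s$. The function $g\bmod2^t$ is constant on some $Y'\subseteq Y$ with $|Y'|\geq|Y|/2^t\geq s/4^t$. By (B4) with $v=4^t$, some $s$-block of size $t$ is included in $Y'$. Descend into it, and let $u=t$. \qed

\bigskip

The next lemma deals with the other generators.

\hd{Lemma 3.2} {\em Let $(\nu,Y)$ be a condition, let $f$ be definable and one-to-one on its trace, and let $s'\in M$. Then there is an extension whose trace $X$ satisfies one of the following$:$
\begin{itemize}
\item[(a)] $f[X]\subseteq V_\mu$ for some path $\mu$ with origin $s'$ and $\|\mu\|=\|\nu\|$.
\item[(b)] There is a large $w$ such that $|f[X]\cap V_\rho|<120$ for every path $\rho$ with origin $s'$ and $\|\rho\|<w$.
\end{itemize}}

\pf Let $s=\|\nu\|$, $g=f\circ e_\nu$ and $\cA=\cA(s',s)$. For $\mu\in\cA$, let $Y_\mu=\{y\in Y:g(y)\in V_\mu\}$. Let $p\geq1$ be least such that $|Y_\mu|\leq p$ for all $\mu\in\cA$, and let $w_0=\lfloor s/p\rfloor$.

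\smallskip

{\sf Case 1}: $w_0\in J$. Then $Y_\mu$ is dense in $s$ for some $\mu\in\cA$. Replace $Y$ by $Y_\mu$. If $\|\mu\|=s$, we have (a).

Suppose that $\|\mu\|\neq s$. Since $\|\mu\|\leq s^{10}$, we can apply (B3) to the one-to-one function $\pi=e_\mu^{-1}\circ g$ from $Y_\mu$ into $[0,\|\mu\|)$, using any large $t\leq s^{1/20}$ of excess $0$. Descend into the resulting block, and let $X$ be the new trace. Then $f[X]\subseteq V_\mu$, and $|f[X]\cap V_\rho|<120$ whenever $\rho$ properly extends $\mu$.

We claim that (b) holds with $w=\|\mu\|$, which is large because $\|\mu\|\geq|Y_\mu|$. A path $\rho$ with origin $s'$ and $\|\rho\|<w$ is not an initial segment of $\mu$. So either it properly extends $\mu$, or Lemma~2.2 gives $|f[X]\cap V_\rho|\leq30$.

\smallskip

{\sf Case 2}: $w_0$ is large. Let $R$ consist of the two-element subsets of those $Y_\mu$ that have at least $60$ elements. By Lemma~2.3, applied to $Z=g[Y]\cap[0,s')$,
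$$|R|\leq\sum_{|Y_\mu|\geq60}|Y_\mu|^2\leq2p\sum_{\mu\in\cA}(|Y_\mu|-30)^+\leq2ps\leq2s^2/w_0.$$
Choose a large $t$ of excess $0$ with $t^{20}\leq w_0$. Then $t^{20}\leq s$ and $8t^3\leq w_0$, so (B2) gives a block $B$ that samples $Y$ and includes no member of $R$. Descend into $B$. We have $|B\cap Y_\mu|<60$ for all $\mu\in\cA$. Every path with origin $s'$ and size less than $s^{10}$ has an initial segment in $\cA$, so (b) holds with $w=s^{10}$. \qed

\bigskip

We can now finish the proof of Theorem~B. Since $\MM$ is countable, there are conditions $(\nu_i,Y_i)$ for $i<\omega$, each extending the previous one, whose traces $X_i$ meet the following requirements. By Lemma~3.1, we arrange that each large $w$ exceeds some $\|\nu_i\|$, that (S1) and (S2) hold, and that (S3) holds if $J$ is exponentially closed. We also arrange:
\begin{itemize}
\item[(S4)] For each definable $f:M\into M$, each $s'\in M$ and each $m\in I$, there is $i$ such that one of the following holds:
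\begin{itemize}
\item[(i)] $f$ is constant on $X_i$;
\item[(ii)] $f[X_i]\subseteq V_\mu$ for some path $\mu$ with origin $s'$ such that $\ex(\|\mu\|)=m+1$;
\item[(iii)] $f$ is one-to-one on $X_i$, and Lemma~3.2(b) holds for $X_i$.
\end{itemize}
\end{itemize}
To meet an instance of (S4), first use Lemma~3.1(2). If this makes $f$ one-to-one, use Lemma~3.1(1) to reach a size of excess $m+1$, and then use Lemma~3.2.

Let $\NN$ and $c$ be given by Lemma~1.1. Parts (1) and (3) of Theorem~B hold, and it remains to check that $\varphi(x)$ defines $I$.

Suppose that $m\in I$ and $(s',b)$ is a persistent point. Write $b=f(c)$, and consider (S4) for $f$, $s'$ and $m$. As $b\notin M$, (i) fails. If (iii) held with the large number $w$, persistence would give a path $\rho$ in the trail with $\|\rho\|<w$. Then $b$ would belong in $\NN$ to the finite set $f[X_i]\cap V_\rho$, and so be in $M$. Hence (ii) holds, and its $\mu$ is in the trail of $(s',b)$. Thus $(\NN,M)\models\varphi(m)$.

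Conversely, suppose that $(\NN,M)\models\varphi(m)$. The point $(s_0,c)$ is persistent, since its trail contains every $\nu_i$. So its trail contains some $\mu$ with $\ex(\|\mu\|)=m+1$. The size $\|\mu\|$ is large, since otherwise $e_\mu^{-1}(c)\in J$ and $c\in M$. Choose $i$ with $\|\nu_i\|<\|\mu\|$. The set $V_\mu\cap V_{\nu_i}$ contains $c$ in $\NN$, so it is infinite. By Lemma~2.2, $\mu$ is an initial segment of $\nu_i$. Therefore $m+1\in I^+$, and $m\in I$. \qed

\section{Proving Theorem C}

The implication $(2)\Longrightarrow(3)$ is trivial.

For $(1)\Longrightarrow(2)$, we construct formulas $\varphi_n(x)$ such that every $I\subseteq J_n$ is defined by $\varphi_n(x)$ in $(\NN,M)$ for some $J$-extension $\NN$. Let $\varphi_0(x)$ be the formula of Theorem~B. Each $J_n$ is a multiplicatively closed cut, so it is closed under pairing. Also, $\Bin(x)\subseteq J_n$ for every $x\in J_{n+1}$. Given $I\subseteq J_{n+1}$, write $I=\{x_i:i\in A\}$ with $A\subseteq\omega$, and let
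$$I'=\{\langle i,0\rangle:i\in A\}\cup\{\langle i,y+1\rangle:i\in A,\ y\in\Bin(x_i)\}\subseteq J_n.$$
Let $\varphi_{n+1}(x)$ say that $x\in M$ and, for some $i\in M$,
$$\varphi_n(\langle i,0\rangle)\wedge\forall y\in M\,\big[y\in\Bin(x)\leftrightarrow\varphi_n(\langle i,y+1\rangle)\big].$$
In any pair in which $\varphi_n(x)$ defines $I'$, the formula $\varphi_{n+1}(x)$ defines $I$.

For $(3)\Longrightarrow(1)$, we need a bound on how much a formula can distinguish with the help of a bounded predicate. Let $U$ be a new unary predicate symbol.

\hd{Lemma 4.1} {\em For each $(\LL\cup\{U\})$-formula $\theta(\bar x)$ there is $n<\omega$ with the following property. For every nonstandard $b\in M$ there is an $\MM$-definable function $F$, with values below $\exp_n(b)$, such that if $F(\bar x)=F(\bar x')$, then
$$(\MM,U)\models\theta(\bar x)\leftrightarrow\theta(\bar x')$$
for every $U\subseteq[0,2^b)$, definable or not.}

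\pf We use induction on $\theta$. For an atomic $\LL$-formula, let $F$ give its truth value. For $U(\tau(\bar x))$, where $\tau$ is a term, let $F(\bar x)=\min(\tau(\bar x),2^b)$. For a negation keep the same function, and for a conjunction pair the two functions. If $F$ works for $\theta(z,\bar x)$, then for $\exists z\,\theta(z,\bar x)$ use the function taking $\bar x$ to the binary code of $\{F(z,\bar x):z\in M\}$. Each step increases $n$ by a standard amount. \qed

\bigskip

Suppose that $\NN$ is a $J$-extension and $b\in M\setminus J$. Choose $c\in N\setminus M$ below $b$, and let
$$U=\{y\in M:y<2^b\mbox{ and }\NN\models c\in\Bin(y)\}.$$
Each element of $N$ is $(p)_c$, the $c$-th term of a sequence $p\in M$ of length $b$. An atomic $\LL$-formula holds of $(\bar p)_c$ iff the set of $i<b$ for which it holds of $(\bar p)_i$ has its code in $U$. Also, $(p)_c\in M$ iff $p$ is constant on a set whose code is in $U$. Hence for each $\LL^*$-formula $\psi(x,\bar y)$ there is an $(\LL\cup\{U\})$-formula $\theta_\psi$, depending only on $\psi$, such that for all $x\in M$ and all such $\bar p$,
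\begin{equation}\tag{$\dagger$}
(\NN,M)\models\psi(x,(\bar p)_c)\iff(\MM,U)\models\theta_\psi(x,\bar p,b).
\end{equation}

Now assume that (1) fails. For each $\psi$, let $n$ be given by Lemma~4.1 for $\theta_\psi$, and choose $d\in D\setminus J_{n+1}$. Let $b_\psi$ be the largest $b$ with $\exp_{n+1}(b)\leq d$. Then $b_\psi\notin J$. Let $F$ be given by the lemma for $\theta_\psi$ and $b_\psi$. For each tuple $\bar p$ from $M$, the pigeonhole principle in $\MM$ shows that $x\mapsto F(x,\bar p,b_\psi)$ is constant on an infinite subset of $[0,d]$.

List the countably many pairs $(\psi,\bar p)$. For each in turn, choose from the corresponding infinite set two distinct elements $x,x'$ not chosen before. Let $I\subseteq D$ consist of the first elements $x$ of these choices.

Suppose that $\psi$, with some parameters, defines $I$ in $(\NN,M)$ for a $J$-extension $\NN$. Take $b=b_\psi$, choose $c$ and $U$ as above, and write the parameters as $(\bar p)_c$. By $(\dagger)$ and Lemma~4.1, the elements $x\in I$ and $x'\notin I$ chosen for $(\psi,\bar p)$ are not distinguished by this definition. This contradiction shows that (3) fails. \qed

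\section{Proving Theorem D}

An {\bf ultrafilter of $\KK$ on $a$} will mean a nonprincipal ultrafilter $\UU$ of the Boolean algebra of $\KK$-finite subsets of $[0,a)$. It is {\bf selective} if each $\KK$-finite function on $[0,a)$ is constant or one-to-one on some member of $\UU$. It is {\bf small} if for each nonstandard $w\in K$ it has a member of size at most $w$.

If $\NN$ is a minimal cofinal extension of $\KK$, $c\in N\setminus K$ and $c<a\in K$, then $\{X\subseteq[0,a):c\in X^\NN\}$ is selective. Indeed, for each $f$, either $f(c)\in K$ or $g(f(c))=c$ for some $\KK$-definable $g$. So it suffices to build a model with no selective ultrafilter.

The proof adapts to \pa\ the summability argument by which Kunen \cite{kunen} showed that there are no selective ultrafilters in the random real model. Here we must also handle ultrafilters that do not concentrate on the standard cut. The first lemma, which uses Ruzsa's covering argument, lets us steer a random set into or out of any ultrafilter.

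\hd{Lemma 5.1} {\em Let $\UU$ be an ultrafilter of $\KK$ on $a$. Let $\cA$ be a $\KK$-finite family of subsets of $[0,a)$ with $|\cA|\geq2^a/n$, where $0<n<\omega$. Then some member of $\cA$ is in $\UU$, and some member is not.}

\pf The $\KK$-finite subsets of $[0,a)$ form a group under symmetric difference, which we write as $+$. The sets not in $\UU$ form a subgroup $G$ of index $2$. If the lemma fails, then $\cA$ lies in one coset of $G$, so $\cA+\cA\subseteq G$.

Take a maximal family $\cA+W_1,\ldots,\cA+W_r$ of pairwise disjoint translates of $\cA$; here $r\leq n$. Every translate meets one of these, so the sets $\cA+\cA+W_i$ cover the group. Each of them lies in one coset of $G$. Hence $\UU$ is a union of finitely many definable families, and so is definable. A member of $\UU$ of least size is then a singleton, which is impossible. \qed

\hd{Definition 5.2} Let $\ell$ be a $\KK$-finite function. An {\bf $\ell$-weight} is a $\KK$-finite function $p$ from $\dom(\ell)$ to the nonnegative rationals of $\KK$ whose sum over each fiber of $\ell$ is at most $1$. We write $p(X)$ for its sum over $X$. A {\bf promise} is a pair $({\mathcal V},\ell)$, where $\mathcal V$ is a family, not necessarily definable, of $\KK$-finite subsets of $\dom(\ell)$. A model $\KK'\succcurlyeq\KK$ {\bf keeps} the promise if, for each $\ell$-weight $p$ of $\KK'$, there is $X\in{\mathcal V}$ such that $p(X)$ is less than a standard number.

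\bigskip

For a sequence $z=\langle z_k:k<h\rangle$ of subsets of $[0,a)$ and for $x<a$, let $\ell_z(x)$ be the least $k<h$ with $x\notin z_k$, or $h$ if there is none.

\hd{Lemma 5.3} {\em Let $\KK$ be countable, let $h\in K$ be nonstandard, and let $\UU$ be a selective ultrafilter of $\KK$ on $a$. Let countably many promises kept by $\KK$ be given. Then there are a countable cofinal extension $\KK'\succ\KK$ and, in $\KK'$, a sequence $z=\langle z_k:k<h\rangle$ of subsets of $[0,a)$ such that$:$
\begin{itemize}
\item[(1)] Each nonstandard element of $K'$ is above a nonstandard element of $K$.
\item[(2)] If $k\in K$ and $k<h$, then $z_k\in K$, and $z_k\in\UU$ iff $k$ is standard.
\item[(3)] $\KK'$ keeps the given promises.
\item[(4)] If $\UU$ is small, then $\KK'$ keeps $(\UU,\ell_z)$.
\end{itemize}}

\pf In $\KK$, let $\Omega$ be the set of all sequences of length $h$ of subsets of $[0,a)$. In this proof, a {\em condition} is a pair $(F,P)$, where $F\subseteq[0,h)$ is finite and $P\subseteq\Omega$ is $\KK$-finite, such that:
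\begin{itemize}
\item for each $k\in F$, all $y\in P$ have the same $y_k$, and this set is in $\UU$ iff $k$ is standard;
\item $|P|\geq2^{a(h-|F|)}/n$ for some standard $n$.
\end{itemize}
Starting with $(\varnothing,\Omega)$, we build an $\omega$-sequence of conditions in which $F$ grows and $P$ shrinks. We may always replace $P$ by a $\KK$-finite subset having at least half its size. So we can decide every definable subset of $\Omega$, and the sequence determines a complete type over $\KK$. The type is nonprincipal because each $P$ is infinite. Let $\KK'$ be generated over $\KK$ by a realization $z$. This extension is cofinal, and its elements are the values at $z$ of $\KK$-definable functions on $\Omega$.

Each of (1)--(4) amounts to countably many requirements. We show how to meet one of them by extending a given $(F,P)$, with $n$ as above.

\smallskip

(1) Given $f:\Omega\into K$, take $m$ such that $f\leq m$ on at least half of $P$ and $f\geq m$ on at least half of $P$. Pass to the first set if $m$ is standard, and to the second if it is not. Then $f(z)$ is standard or is above the nonstandard $m-1\in K$.

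\smallskip

(2) Given $k\notin F$, let $P_W=\{y\in P:y_k=W\}$. By averaging, at least $2^a/(2n)$ sets $W$ satisfy $|P_W|\geq2^{a(h-|F|-1)}/(2n)$. By Lemma~5.1, one of them is in $\UU$ and one is not. Choose $W$ according to whether $k$ is standard, and pass to $(F\cup\{k\},P_W)$.

\smallskip

(3) Let $({\mathcal V},\ell)$ be a given promise. Each $\ell$-weight of $\KK'$ is $p_z$ for some $\KK$-definable function $y\mapsto p_y$ all of whose values are $\ell$-weights. The average $\bar p$ of the $p_y$ over $y\in P$ is an $\ell$-weight of $\KK$. So $\bar p(X)\leq r$ for some $X\in{\mathcal V}$ and some standard $r>0$. Pass to the set of $y\in P$ with $p_y(X)\leq2r$, which is at least half of $P$.

\smallskip

(4) Let $y\mapsto p_y$ be $\KK$-definable, with each $p_y$ an $\ell_y$-weight, and again let $\bar p$ be the average over $P$. As in (3), it is enough to find $X\in\UU$ with $\bar p(X)\leq2$.

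We claim that, for each standard $i$, only finitely many $x$ have $\bar p(x)>2^{-i}$. Choose a standard $m\geq|F|$ with $n2^{|F|-m}\leq2^{-i-1}$. Fix $x$. If $\ell_y(x)\geq m$, then $x\in y_k$ for all $k<m$, and at least $m-|F|$ of these $k$ are outside $F$. So the fraction of $y\in P$ with $\ell_y(x)\geq m$ is at most $n2^{|F|-m}$. Since $p_y(x)\leq1$, it follows that
$$\bar p(x)\leq q(x)+2^{-i-1},\qquad\mbox{where}\quad q(x)=\frac1{|P|}\sum_{y\in P,\ \ell_y(x)<m}p_y(x).$$
Each $p_y$ sums to at most $1$ on each fiber of $\ell_y$, so $\sum_xq(x)\leq m$. Hence at most $m2^{i+1}$ points $x$ have $\bar p(x)>2^{-i}$, proving the claim.

Let $g(x)$ be the largest $i\leq a$ with $\bar p(x)\leq2^{-i}$. By selectivity, $g$ is one-to-one or constant on some $X\in\UU$. If it is one-to-one, then $\bar p(X)\leq\sum_i2^{-i}\leq2$. If it has constant value $i$, then $i$ is nonstandard by the claim, since $X$ is infinite. As $\UU$ is small, we can shrink $X$ within $\UU$ so that $|X|\leq i$. Then $\bar p(X)\leq i2^{-i}\leq1$. \qed

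\bigskip

We now prove Theorem~D. Let $\langle S_\alpha:\alpha<\omega_1\rangle$ be a $\diamondsuit$-sequence. Let $\MM_0$ be the given model, and fix a nonstandard $h\in M_0$. We build a continuous elementary chain $\langle\MM_\alpha:\alpha<\omega_1\rangle$ of countable cofinal extensions of $\MM_0$, in which the domain of $\MM_\alpha$ is the ordinal $\omega\cdot(1+\alpha)$.

At stage $\alpha$, let $\UU_\alpha=S_\alpha$ if this is a selective ultrafilter of $\MM_\alpha$. Otherwise let $\UU_\alpha$ be any selective ultrafilter of $\MM_\alpha$; there is one by Theorem~B. Apply Lemma~5.3 to $\MM_\alpha$, $\UU_\alpha$ and the promises made so far, obtaining $\MM_{\alpha+1}$ and $z^\alpha$. If $\UU_\alpha$ is small, make the promise $(\UU_\alpha,\ell_{z^\alpha})$. Promises remain kept at unions of chains, because each weight belongs to a member of the chain.

Let $\MM$ be the union. It is a cofinal extension of $\MM_0$ of cardinality $\aleph_1$, and it keeps all the promises. By Lemma~5.3(1) and induction, each nonstandard element of $M$ is above a nonstandard element of $M_0$.

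Suppose that $\UU$ is a selective ultrafilter of $\MM$. By $\diamondsuit$, there is $\alpha$ such that $M_\alpha=\alpha$, $S_\alpha=\UU\cap\alpha$ and $(\MM_\alpha,S_\alpha)\prec(\MM,\UU)$. By elementarity $S_\alpha$ is a selective ultrafilter of $\MM_\alpha$, so $\UU_\alpha=\UU\cap M_\alpha$. Write $z=z^\alpha$ and $\ell=\ell_z$. By Lemma~5.3(2), for $k\in M_\alpha$ with $k<h$,
\begin{equation}\tag{$\ddagger$}
\{x:\ell(x)>k\}\in\UU\iff k\mbox{ is standard}.
\end{equation}
Indeed, this set is $z_0\cap\cdots\cap z_k$ if $k$ is standard, and it is always included in $z_k$.

By $(\ddagger)$, $\ell$ does not have a constant standard value on a member of $\UU$. Nor does it have a constant nonstandard value, since that value would be above a nonstandard $k\in M_0$. So $\ell$ is one-to-one on some $T\in\UU$.

For each nonstandard $k\in M_\alpha$ below $h$, the set $\{x\in T:\ell(x)\leq k\}$ is in $\UU$ by $(\ddagger)$ and has size at most $k+1$. By elementarity, $\UU_\alpha$ also has a member of size at most $k+1$. So $\UU_\alpha$ is small, and the promise $(\UU_\alpha,\ell)$ was made. The characteristic function of $T$ is an $\ell$-weight of $\MM$, so $T\cap X$ is finite for some $X\in\UU_\alpha$. But $T\cap X\in\UU$, and $\UU$ is nonprincipal. This contradiction completes the proof. \qed

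\hd{Question 5.4} Does {\sf ZFC} prove that some nonstandard model of \pa\ has no minimal cofinal extension?

\end{document}
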